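\documentclass[abstract=true, DIV=14]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\rmax}{\operatorname{rmax}}
\newcommand{\cmin}{\operatorname{cmin}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A near-optimal deterministic query algorithm for strict mixed saddlepoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{strict saddlepoint of order $k$} of an $n\times n$ matrix is an equilibrium of the associated zero-sum game in which each player mixes at most $k$ strategies and every unused strategy is strictly worse. Order $1$ is the classical strict saddlepoint, and every matrix has a strict saddlepoint of some order.

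For $k=1$, deterministic algorithms with $O(n)$ queries have been known since 1991, and Dallant recently achieved linear time as well. For every fixed $k$, Maiti, Boczar, Jamieson, and Ratliff gave a \emph{randomized} algorithm with a near-linear number of queries. For $k\geq2$, no deterministic algorithm was known that reads only $o(n^2)$ entries.

We determine the deterministic query complexity for every fixed $k$, up to logarithmic factors: $O(n^{2-1/k}\log^4 n)$ queries suffice, and $\Omega(n^{2-1/k})$ are necessary. Thus randomization gives a polynomial advantage at every order except the first. The upper bound holds for arbitrary real entries and rests on a subsampling theorem for systems of constraints over the reals.
\end{abstract}

\section{Introduction}

Let $A$ be a real $n\times n$ matrix, viewed as a zero-sum game in which the row player pays the column player. A pair $(x,y)$ of probability vectors is a \emph{mixed saddlepoint}, or equilibrium, if
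\[
(x^\tp A)_j\;\leq\; v\;\leq\;(Ay)_i\qquad\text{for all }i,j,
\]
where $v=x^\tp Ay$ is the \emph{value} of the game. It is \emph{strict} if the left inequality is strict for all $j$ outside the support of $y$, and the right one for all $i$ outside the support of $x$. It has \emph{order $k$} if both supports have at most $k$ elements. A strict saddlepoint of order $1$ is an entry that is the unique maximum of its row and the unique minimum of its column.

Every matrix has a strict mixed saddlepoint, and its supports consist of the rows and columns that are used in some equilibrium \cite{BKS}. In particular, a unique equilibrium is always strict. A strict saddlepoint of order $k$ can be verified by reading $k$ rows and $k$ columns. The question is how much of the matrix one has to read to find it.

For $k=1$ this is well understood. After a subquadratic algorithm of Llewellyn, Tovey, and Trick \cite{LTT}, Bienstock et al.\ \cite{Bienstock} and Byrne and Vaserstein \cite{ByrneVaserstein} showed that $O(n)$ deterministic queries suffice. Dallant, Haagensen, Jacob, Kozma, and Wild brought the running time down to $O(n\log^*n)$ \cite{DallantDet}, and to $O(n)$ with randomization \cite{DallantRand}. Dallant \cite{Dallant} then obtained $O(n)$ time deterministically, so random bits give no asymptotic advantage at order $1$. Strictness is essential here: locating a non-strict saddlepoint takes $\Omega(n^2)$ queries \cite{LTT,DallantRand}.

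For $k\geq 2$, the known subquadratic algorithms are randomized. Auger et al.\ \cite{Auger} use $O(k^{4k}n\log n)$ queries for $0/1$ matrices with a unique equilibrium. Maiti, Boczar, Jamieson, and Ratliff \cite{Maiti} handle arbitrary real matrices with $O(k^5n\log^2n)$ queries, with high probability, and prove an $\Omega(kn)$ lower bound. The quadratic lower bounds for solving games \cite{GK,FS} place no restriction on the order of the strict saddlepoint. To our knowledge, nothing between $\Omega(n)$ and $O(n^2)$ was known for deterministic algorithms, even for $k=2$.

We close this gap up to logarithmic factors, for every fixed $k$.

\begin{theorem}\label{thm:main}
For every fixed $k\geq1$, there is a deterministic algorithm that finds a strict saddlepoint of order $k$ of a real $n\times n$ matrix, or reports that none exists, using $O(n^{2-1/k}\log^4n)$ queries.
\end{theorem}

\begin{theorem}\label{thm:lower}
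Let $1\leq k\leq n/4$. Every deterministic algorithm that finds the value or an equilibrium of an $n\times n$ matrix makes at least $n^{2-1/k}/16$ queries in the worst case. This holds even if the entries lie in $\{0,1,2,3\}$ and the equilibrium is promised to be unique, with supports of size $k$.
\end{theorem}

The algorithm reads the rows and columns of the saddlepoint in full, and these determine all equilibria. To compute only the value, it does not need strictness (Theorem~\ref{thm:value}). We count queries to entries and treat computation on the queried numbers as free. We make no claim about running time.

The outer loop of the algorithm follows \cite{DallantDet,Dallant}. There, one queries a diagonal, compares its median with the value by a threshold test, and discards a constant fraction of the rows or columns. Like Maiti et al.\ \cite{Maiti}, we replace rows and columns by $k$-tuples of them. The difficulty is to replace the diagonal. With $n^k$ tuples we cannot afford a $k\times k$ block for each, and after a few rounds the surviving tuples form arbitrary families. Our main technical result is that, for any two families, some set of about $n^{2-1/k}$ positions does the work of the diagonal for all matrices at once. The exponent is the one in the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}: this is the size at which a typical $k$-tuple of columns is read completely in some row.

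The proof is indirect. If the answers to our queries refute few tuples, we construct imaginary answers for \emph{all} blocks that still refute few. This is impossible, because no block can favor both players. The construction uses the greedy method of Goldreich, Goldwasser, and Ron \cite{GGR} and is related to subsampling theorems for dense constraint satisfaction problems \cite{AVKK,BHHS}. Its codegree condition, and the idea of describing a solution by a small subsample, also appear in the container method \cite{BMS,ST}. We need real variables and non-uniform weights, so we prove the version we use. Arbitrary families do not satisfy the codegree condition, and we enforce it by cutting the tuples into pieces that are queried jointly.

We fix notation and tools in \S~\ref{sec:prelim}. We prove the subsampling theorem in \S~\ref{sec:subsample}, use it to choose the queries in \S~\ref{sec:queries}, and assemble the algorithm in \S~\ref{sec:algorithm}. The lower bound is in \S~\ref{sec:lower}.

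\section{Preliminaries}\label{sec:prelim}

Write $[n]=\{1,\ldots,n\}$, and let $\Delta$ be the set of probability vectors in $\R^k$. Until \S~\ref{sec:lower}, we assume $n\geq2$, and all hidden constants may depend on $k$.

\subsection{Supports and tuples}

\begin{lemma}\label{lem:supports}
All mixed saddlepoints of $A$ have the same value. If $(x,y)$ is strict and $(x',y')$ is any mixed saddlepoint, then the supports of $x'$ and $y'$ are contained in those of $x$ and $y$.
\end{lemma}

\begin{proof}
For saddlepoints with values $v$ and $v'$ we have $v\leq x'^\tp Ay\leq v'\leq x^\tp Ay'\leq v$, so equality holds throughout. Hence $x'_i=0$ whenever $(Ay)_i>v$, and $y'_j=0$ whenever $(x^\tp A)_j<v$.
\end{proof}

A \emph{row tuple} $S\in[n]^k$ lists $k$ rows and a \emph{column tuple} $T\in[n]^k$ lists $k$ columns, with repetitions allowed. The analogues of the row maximum and the column minimum are
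\[
\rmax(S)=\min_{x\in\Delta}\max_{j\in[n]}\sum_{a=1}^k x_aA_{S_a,j},
\qquad
\cmin(T)=\max_{y\in\Delta}\min_{i\in[n]}\sum_{c=1}^k y_cA_{i,T_c}.
\]
Always $\cmin(T)\leq v\leq\rmax(S)$. If $A$ has a mixed saddlepoint of order $k$, then tuples $S^\circ,T^\circ$ listing its supports satisfy $\cmin(T^\circ)=v=\rmax(S^\circ)$.

For a set $Q\subseteq[n]^2$ of positions, define $\rmax_Q(S)$ in the same way, but with $j$ restricted to the columns for which $(S_a,j)\in Q$ for all $a$. It is $-\infty$ if there is no such column. Define $\cmin_Q(T)$ symmetrically, with default $+\infty$. These numbers depend only on the entries in $Q$, and
\[
\rmax_Q(S)\leq\rmax(S),\qquad \cmin_Q(T)\geq\cmin(T).
\]
Passing from $A$ to $-A^\tp$ exchanges the two players and negates the value.

\subsection{Standard tools}

We use Helly's theorem: if finitely many convex sets in $\R^d$ have empty intersection, then so do at most $d+1$ of them. We also use the Tarski--Seidenberg theorem \cite{BPR}: every first-order formula over the reals is equivalent to a computable Boolean combination of polynomial sign conditions. Finally, we need the following two estimates.

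\begin{lemma}[{\cite{Warren}; see \cite[Theorem~6.2.1]{Matousek}}]\label{lem:signs}
Any $N\geq1$ polynomials of degree at most $D\geq1$ in $r$ real variables attain at most $(50DN)^r$ sign vectors in $\{-,0,+\}^N$.
\end{lemma}

\begin{lemma}[see \cite{Nemirovski}]\label{lem:max}
If $Y_1,\ldots,Y_M$ are independent, identically distributed random vectors in $\R^N$, then
\[
\E\,\Bigl\|\frac1M\sum_{i=1}^MY_i-\E Y_1\Bigr\|_\infty\leq\sqrt{\frac{8\ln(2N)\,\E\|Y_1\|_\infty^2}{M}}.
\]
\end{lemma}

\begin{proof}
By symmetrization, the left side is at most $\frac2M\E\|\sum_i\xi_iY_i\|_\infty$, where the $\xi_i$ are independent random signs. Given the $Y_i$, each coordinate of the sum is subgaussian with variance proxy $\sum_i\|Y_i\|_\infty^2$. So the conditional expectation of the norm is at most $(2\ln(2N)\sum_i\|Y_i\|_\infty^2)^{1/2}$. Apply Jensen's inequality.
\end{proof}

\section{Subsampling real constraints}\label{sec:subsample}

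A \emph{system} consists of variables and weighted constraints, at most $n^{O(1)}$ of each, of the following kind.

The variables are divided into classes $U_0,U_1,\ldots,U_m$ with $m\leq k^2$. Each class carries a probability distribution $p$ of full support. A variable in $U_0$ takes values in $\Delta$. Every other variable takes values in a Euclidean space of dimension at most $k^2$.

A constraint $\theta$ has a weight $w(\theta)>0$. It involves one variable of $U_0$ and at most one variable of each other class, and it has the form
\[
\sum_{a=1}^kx_az_a\leq t_1\qquad\text{or}\qquad\sum_{a=1}^kx_az_a\geq t_2.
\]
Here $x$ is the value of its variable in $U_0$, each $z_a$ is a prescribed coordinate of one of its other variables, and $t_1,t_2$ are real parameters shared by all constraints. Note that a constraint is a closed convex condition on each variable when the others are fixed.

For a set $V$ of variables, let $w(V)$ be the total weight of the constraints involving all of $V$. For a positive integer $q$, the system is \emph{$q$-spread} if, for every variable $u$ and every set $V\subseteq U_1\cup\cdots\cup U_m$ not containing $u$,
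\begin{equation}\label{eq:spread}
w(V\cup\{u\})\leq4k\,p(u)\prod_{u'\in V}q\,p(u').
\end{equation}

A \emph{sample} $L$ consists of one list of variables from each of $U_1,\ldots,U_m$, with repetitions allowed. A constraint is \emph{sampled} if all its variables outside $U_0$ occur in $L$. An assignment of values to the variables \emph{refutes} $u\in U_0$ if it violates a sampled constraint involving $u$.

\begin{theorem}\label{thm:subsample}
For every constant $\delta>0$ there is a constant $\gamma>0$ with the following property. Every $q$-spread system has a sample, with lists of length $O(q\log^2n)$, such that for all $t_1,t_2$: if some assignment refutes only a set $R\subseteq U_0$ with $p(R)\leq\gamma$, then some assignment violates constraints of total weight at most $\delta$.
\end{theorem}

We first introduce importance weights. For $u\in U_b$ with $b\geq1$, let $L(u)$ be the number of occurrences of $u$ in its list, divided by $p(u)$ times the length of the list. For $u\in U_0$ put $L(u)=1$. Let $L^{>b}(\theta)$ be the product of $L(u)$ over the variables of $\theta$ in classes of index greater than $b$. For $u\in U_b$, define
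\[
W_u(L)=\sum_{\theta\ni u}w(\theta)L^{>b}(\theta).
\]
Put $\kappa=4k\cdot2^{m/2}$.

\begin{lemma}\label{lem:moment}
Suppose that the system is $q$-spread, that the lists of $L$ have length at least $q$, and that their entries are drawn independently according to $p$. Then $\E\,W_u(L)^2\leq\kappa^2p(u)^2$ for every variable $u$.
\end{lemma}

\begin{proof}
Let $u\in U_b$. For variables $u'\neq u''$ of the same class $U_{b'}$, $b'\geq1$, we have
\[
\E L(u')=1,\qquad \E L(u')L(u'')\leq1,\qquad \E L(u')^2\leq1+\frac1{q\,p(u')}.
\]
Different classes are independent. Hence $\E L^{>b}(\theta)L^{>b}(\theta')\leq\sum_V\prod_{u'\in V}(q\,p(u'))^{-1}$, where $V$ ranges over the sets of variables that are common to $\theta$ and $\theta'$ and lie in classes of index greater than $b$. We sum over $\theta'$ first. Each $\theta$ contains at most $2^m$ such sets $V$, so \eqref{eq:spread} gives
\[
\E\,W_u(L)^2\leq\sum_{\theta\ni u}w(\theta)\sum_{V}\frac{w(V\cup\{u\})}{\prod_{u'\in V}q\,p(u')}\leq w(\{u\})\cdot2^m\cdot4k\,p(u)\leq\kappa^2p(u)^2.\qedhere
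\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subsample}]
We will choose constants $\gamma$ and $B$, an integer $M=O(\log n)$, and a list length $\ell\geq q$. Suppose that no sample with lists of length $\ell$ has the required property. Draw such a sample $L$ at random, with independent entries distributed according to $p$. For each outcome, fix parameters $t_1,t_2$ and an assignment $\alpha$ witnessing the failure. Thus $\alpha$ refutes a set $R$ with $p(R)\leq\gamma$, while every assignment violates weight more than $\delta$. We construct a random assignment $\zeta$ whose expected violated weight is at most $\delta$, which is a contradiction.

\paragraph{The construction.}
We define $\zeta$ one class at a time, in steps $b=0,\ldots,m$. Let $\alpha_b$ agree with $\zeta$ on $U_0,\ldots,U_b$ and with $\alpha$ elsewhere, so that $\alpha_{-1}=\alpha$ and $\alpha_m=\zeta$. For $u\in U_b$, a possible value $z$ of $u$, and a sample $F$, put
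\[
h_u(z;F)=\sum_{\theta\ni u}w(\theta)F^{>b}(\theta)\cdot\mathbf 1[\theta\text{ is violated by $\alpha_{b-1}$ with $u$ changed to }z].
\]

In step $b$, draw $M$ fresh independent subsamples $F_1,\ldots,F_M$ of $L$. Each keeps a uniformly random set of $q$ of the $\ell$ positions in every list, independently across lists. Then $\E[F_i^{>b}(\theta)\mid L]=L^{>b}(\theta)$. Unconditionally, each $F_i$ is a sample to which Lemma~\ref{lem:moment} applies. Define
\[
\hat h_u(z)=\frac1M\sum_{i=1}^Mh_u(z;F_i),\qquad g(u)=\min_z\hat h_u(z).
\]
We let $\zeta(u)$ be a minimizer, chosen as follows.

Call $\theta$ \emph{visible} if $F_i^{>b}(\theta)>0$ for some $i$. For each set $C$ of at most $k^2+1$ visible constraints involving $u$, consider the point of least Euclidean norm in the domain of $u$ that satisfies $C$, when the other variables have their values under $\alpha_{b-1}$. Call this point a \emph{candidate}. If there is no such point, use the point given by $C=\emptyset$ instead.

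Some candidate minimizes $\hat h_u$. Indeed, take any minimizer, and let $z$ be the least-norm point of the domain satisfying all visible constraints on $u$ that this minimizer satisfies. Then $z$ is also a minimizer. By Helly's theorem, at most $k^2+1$ of these constraints already exclude all points of the domain with smaller norm, so $z$ is a candidate. We take $\zeta(u)$ to be the first minimizing candidate in a fixed order of the sets $C$.

\paragraph{The accounting.}
For $-1\leq b\leq m$, let
\[
\Lambda_b=\sum_\theta w(\theta)L^{>b}(\theta)\cdot\mathbf 1[\theta\text{ is violated by }\alpha_b].
\]
Then $\Lambda_m$ is the weight violated by $\zeta$. Only constraints involving $R$ contribute to $\Lambda_{-1}$, so the Cauchy--Schwarz inequality and Lemma~\ref{lem:moment} give
\begin{equation}\label{eq:start}
\E\Lambda_{-1}\leq\E\sum_{u\in R}W_u(L)\leq\sqrt\gamma\;\E\Bigl(\sum_{u\in U_0}\frac{W_u(L)^2}{p(u)}\Bigr)^{1/2}\leq\kappa\sqrt\gamma.
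\end{equation}
Let $e(u)=\max_z|\hat h_u(z)-h_u(z;L)|$. A constraint has at most one variable in $U_b$, and hence
\begin{align}
\Lambda_b-\Lambda_{b-1}&=\sum_{u\in U_b}\bigl(h_u(\zeta(u);L)-L(u)\,h_u(\alpha(u);L)\bigr)\notag\\
&\leq\sum_{u\in U_b}(1+L(u))\,e(u)+\sum_{u\in U_b}(1-L(u))\,g(u).\label{eq:step}
\end{align}
We bound the two sums in turn.

\paragraph{The first sum.}
Condition on $L$ and on the earlier steps. By Lemma~\ref{lem:signs}, as $z$ varies, the set of violated constraints involving $u$ takes only $n^{O(1)}$ values. The functions $h_u(\cdot\,;F_i)$ are independent, have mean $h_u(\cdot\,;L)$, and lie between $0$ and $W_u(F_i)$. By Lemma~\ref{lem:max}, the conditional expectation of $e(u)$ is at most
\[
O\bigl(\sqrt{\log n/M}\bigr)\cdot\sqrt{\E[W_u(F_1)^2\mid L]}.
\]
The last factor depends only on the lists of index greater than $b$. It is therefore independent of $L(u)$, which has mean $1$, and its expectation is at most $\kappa\,p(u)$ by Lemma~\ref{lem:moment}. So the first sum in \eqref{eq:step} has expectation $O(\sqrt{\log n/M})$.

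\paragraph{The possible functions $g$.}
We claim that the restriction of $g$ to $U_b$ belongs to a family of $n^{O(Mq)}$ functions that does not depend on $L$, $\alpha$, $t_1$ or $t_2$.

The subsamples of steps $0,\ldots,b$ have $O(Mq)$ entries in total, so there are $n^{O(Mq)}$ possibilities for their lists. Fix these lists. The construction up to step $b$ then depends only on a vector $\mathbf r$ of $O(Mq)$ real numbers: $t_1$, $t_2$, and the values under $\alpha$ of the listed variables.

A candidate is specified by a variable $u$, a set $C$ of $O(1)$ constraints, and the values of the other variables in $C$. Each of those values is either part of $\mathbf r$ or a candidate from an earlier step. There are $O(1)$ steps, so every candidate is given by one of $n^{O(1)}$ nested expressions, each of bounded size and involving $O(1)$ coordinates of $\mathbf r$. Consider all statements of the form ``$\theta$ holds when its variables are given by these expressions or coordinates of $\mathbf r$''. There are $n^{O(1)}$ of them. Their truth values determine, step by step, which candidate is chosen for each variable, and all the numbers $g(u)$.

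Each statement is a first-order formula of one of $O(1)$ shapes. By the Tarski--Seidenberg theorem, it is decided by the signs of $O(1)$ polynomials in $\mathbf r$ of degree $O(1)$. By Lemma~\ref{lem:signs}, the truth values have $n^{O(Mq)}$ possible patterns. This proves the claim.

\paragraph{The second sum.}
It vanishes for $b=0$, so let $b\geq1$. Put $g'(u)=\min\{g(u),Bp(u)\}$. Since $g(u)\leq\frac1M\sum_iW_u(F_i)$, Lemma~\ref{lem:moment} gives
\[
\E\sum_{u\in U_b}(1-L(u))(g(u)-g'(u))\leq\E\sum_{u\in U_b}\frac{g(u)^2}{Bp(u)}\leq\frac{\kappa^2}B.
\]
By the claim, $g'$ lies in a fixed family of $n^{O(Mq)}$ functions $f$ with $0\leq f\leq Bp$. For each such $f$, the sum $\sum_uL(u)f(u)$ is the average of $f/p$ over the $\ell$ independent entries of the list for $U_b$. Its mean is $\sum_uf(u)$. Applying Lemma~\ref{lem:max} to the whole family, we obtain
\[
\E\sum_{u\in U_b}(1-L(u))\,g'(u)=O\bigl(B\sqrt{Mq\log n/\ell}\bigr).
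\]

Adding \eqref{eq:start} and the $m+1$ instances of \eqref{eq:step}, we conclude that
\[
\E\Lambda_m\leq\kappa\sqrt\gamma+O\Bigl(\frac1B+\sqrt{\frac{\log n}M}+B\sqrt{\frac{Mq\log n}\ell}\Bigr).
\]
Choose $\gamma$ small and $B$ large, then $M=O(\log n)$, and finally $\ell=O(q\log^2n)$, so that each of the four terms contributes at most $\delta/4$.
\end{proof}

\section{Choosing the queries}\label{sec:queries}

The next theorem is our replacement for the diagonal and its median. Note that $Q$ depends only on the two families, and not on the matrix.

\begin{theorem}\label{thm:queries}
There is a constant $\varepsilon>0$ with the following property. For all nonempty families $\cS$ of row tuples and $\cT$ of column tuples, there is a set $Q$ of $O(n^{2-1/k}\log^2n)$ positions such that, for every matrix $A$, some real number $t$ satisfies
\[
|\{S\in\cS:\rmax_Q(S)\geq t\}|\geq\varepsilon|\cS|
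\qquad\text{and}\qquad
|\{T\in\cT:\cmin_Q(T)\leq t\}|\geq\varepsilon|\cT|.
\]
\end{theorem}

Fix $\cS$ and $\cT$, and let $\mu$ and $\nu$ be the uniform distributions on them. For $I\subseteq[k]$, write $S_I$ for the restriction of $S$ to $I$, and $\mu(S_I)$ for the probability that a random member of $\cS$ agrees with $S$ on $I$. Write $\mu_a(i)$ for the probability that its $a$th coordinate is $i$. We use the same notation for $\nu$. Put
\[
\lambda=2kn,\qquad\omega=\lambda^{1-1/k},\qquad q=\lceil\lambda\omega\rceil=O(n^{2-1/k}),\qquad\beta=\frac1{2k^k}.
\]
Row $i$ is \emph{common at $a$} if $\mu_a(i)\geq1/\lambda$. Column $j$ is \emph{common at $c$} if $\nu_c(j)\geq1/\lambda$.

\subsection{Cutting the tuples}

\begin{lemma}\label{lem:partition}
There are a partition $\cI$ of $[k]$ and a subfamily $\cS'\subseteq\cS$ with $\mu(\cS')\geq\beta$ such that every $S\in\cS'$ has the following two properties.
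\begin{enumerate}[(i)]
\item $S_a$ is common at $a$, for every $a\in[k]$.
\item For every nonempty $\cV\subseteq\cI$, with union $I^*$,
\[
\prod_{I\in\cV}\omega\mu(S_I)\geq\max\{\omega\mu(S_{I^*}),\,1/\lambda\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A random $S$ fails (i) with probability at most $kn/\lambda=1/2$. For every $S$ satisfying (i), choose a partition $\cI$ of $[k]$ that maximizes $\prod_{I\in\cI}\omega\mu(S_I)$. Merging the parts in $\cV$ does not increase this product, which gives the first bound in (ii). Splitting them into singletons does not increase it either, so
\[
\prod_{I\in\cV}\omega\mu(S_I)\geq\prod_{a\in I^*}\omega\mu_a(S_a)\geq\lambda^{-|I^*|/k}\geq1/\lambda.
\]
There are at most $k^k$ partitions. Let $\cI$ be the one chosen most often, and $\cS'$ the tuples that chose it.
\end{proof}

In the same way we obtain a partition $\cJ$ and a subfamily $\cT'\subseteq\cT$.

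\subsection{The system}

Let $U_0$ be the disjoint union of $\cS$ and $\cT$, with $p(S)=\mu(S)/2$ and $p(T)=\nu(T)/2$. We denote the values of these variables by $x(S)$ and $y(T)$. There is one further class for each pair $(I,J)\in\cI\times\cJ$. Its variables are the pairs $(\sigma,\tau)$, where $\sigma$ is the restriction to $I$ of a member of $\cS$ and $\tau$ is the restriction to $J$ of a member of $\cT$. We set $p(\sigma,\tau)=\mu(\sigma)\nu(\tau)$. The value $z(\sigma,\tau)$ is a real matrix indexed by $I\times J$, and stands for the submatrix of $A$ with rows $\sigma$ and columns $\tau$.

Let $c\in[k]$, and let $J$ be the part of $\cJ$ containing $c$. A \emph{column constraint of type $c$} is given by
\begin{itemize}
\item a tuple $S\in\cS'$ and a column $j$ that is common at $c$;
\item for each $I\in\cI$, a restriction $\tau^I$ to $J$ of a member of $\cT$, with $\tau^I_c=j$.
\end{itemize}
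The constraint and its weight are
\begin{equation}\label{eq:constraint}
\sum_{I\in\cI}\sum_{a\in I}x(S)_a\,z(S_I,\tau^I)_{a,c}\leq t_1,
\qquad
\mu(S)\,\nu_c(j)\prod_{I\in\cI}\frac{\nu(\tau^I)}{\nu_c(j)}.
\end{equation}
In words, the constraint tests $S$ against column $j$, but it may read different pieces of that column from unrelated submatrices. Its weight is the probability of drawing $S$, then $j$, and then the $\tau^I$ independently given $j$.

\emph{Row constraints of type $a$} are defined symmetrically. They test a tuple $T\in\cT'$ against a row that is common at $a$, and require the corresponding sum to be at least $t_2$. There are $2k$ types in all, and $n^{O(1)}$ variables and constraints.

\begin{lemma}\label{lem:spread}
This system is $q$-spread.
\end{lemma}

\begin{proof}
It suffices to show that each type contributes at most $2p(u)\prod_{u'\in V}q\,p(u')$ to $w(V\cup\{u\})$. By symmetry, consider column constraints of type $c$. We may assume that one of them, given by $S$, $j$ and $(\tau^I)$, involves all of $V\cup\{u\}$. The members of $V\cup\{u\}$ outside $U_0$ are then the variables $(S_I,\tau^I)$ for $I$ in some $\cV\subseteq\cI$. If $\cV=\emptyset$, then $u=S$ and the contribution is at most $\mu(S)=2p(u)$.

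Otherwise, let $r=|\cV|$, let $I^*$ be the union of $\cV$, and put $P=\prod_{I\in\cV}q\,\mu(S_I)\nu(\tau^I)$. Take any $S'\in\cS'$ that agrees with $S$ on $I^*$. The constraints of type $c$ that involve $S'$ and these $r$ variables have total weight $\mu(S')\phi$, where
\[
\phi=\nu_c(j)^{1-r}\prod_{I\in\cV}\nu(\tau^I)\leq\frac{\lambda^{r-1}P}{q^r\prod_{I\in\cV}\mu(S_I)}\leq\frac P{\lambda\prod_{I\in\cV}\omega\mu(S_I)}.
\]
If $u=S$, then only $S'=S$ counts. By Lemma~\ref{lem:partition}(ii), the contribution is at most $\mu(S)P=2p(u)P$, as required. If $u\notin U_0$, we sum over $S'$. The same lemma bounds the contribution by
\[
\mu(S_{I^*})\,\phi\leq\frac P{\lambda\omega}\leq\frac{2P}q=2p(u)\prod_{u'\in V}q\,p(u').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dense}
If $t_1<t_2$, then every assignment violates constraints of total weight at least $(\beta^2/(2k^2))^k$.
\end{lemma}

\begin{proof}
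For $S\in\cS'$ and $T\in\cT'$, assemble the matrices $z(S_I,T_J)$ into a $k\times k$ matrix $Z$. The $2k$ inequalities
\[
(x(S)^\tp Z)_c\leq t_1\quad(c\in[k]),\qquad(Zy(T))_a\geq t_2\quad(a\in[k])
\]
cannot all hold, since they imply $t_2\leq x(S)^\tp Zy(T)\leq t_1$. Draw $S$ from $\mu$ and $T$ from $\nu$ independently. For one of the $2k$ inequalities, with probability at least $\beta^2/(2k)$, we have $S\in\cS'$, $T\in\cT'$, and that inequality fails. By symmetry, suppose that it is the one for column position $c$, and let $J\in\cJ$ contain $c$.

Fix $S\in\cS'$ and a column $j$ that is common at $c$. Let $\tau$ be distributed as $T_J$ conditioned on $T_c=j$, and put
\[
f_I(\tau)=\sum_{a\in I}x(S)_a\,z(S_I,\tau)_{a,c},\qquad\pi(S,j)=\Pr\Bigl[\sum_{I\in\cI}f_I(\tau)>t_1\Bigr].
\]
Set $\pi(S,j)=0$ for all other pairs. By the previous paragraph and Lemma~\ref{lem:partition}(i) for $\cT'$, we have $\E\pi\geq\beta^2/(2k)$ when $S\sim\mu$ and $j\sim\nu_c$.

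The constraints \eqref{eq:constraint} use independent copies $\tau^I$ in place of a single $\tau$. Suppose $\pi=\pi(S,j)>0$, and let $s_I$ be the largest number with $\Pr[f_I(\tau)\geq s_I]\geq\pi/k$. Then $\Pr[f_I(\tau)>s_I]<\pi/k$. By a union bound, some $\tau$ has $\sum_If_I(\tau)>t_1$ while $f_I(\tau)\leq s_I$ for all $I$. Hence $\sum_Is_I>t_1$. With probability at least $(\pi/k)^k$, the independent copies satisfy $f_I(\tau^I)\geq s_I$ for all $I$, and then the constraint is violated. The violated weight is thus at least $\E(\pi/k)^k\geq(\beta^2/(2k^2))^k$, by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:queries}]
Apply Theorem~\ref{thm:subsample} with $\delta=\frac12(\beta^2/(2k^2))^k$, and let $\varepsilon\leq\min\{\gamma,1\}$ be a positive rational. Let $Q$ consist of all positions $(\sigma_a,\tau_c)$ of all variables $(\sigma,\tau)$ in the resulting sample. Then $|Q|=O(q\log^2n)$.

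Given $A$, let $t^-$ be the $\lceil\varepsilon|\cS|\rceil$th largest of the numbers $\rmax_Q(S)$, $S\in\cS$. Let $t^+$ be the $\lceil\varepsilon|\cT|\rceil$th smallest of the numbers $\cmin_Q(T)$, $T\in\cT$. If $t^+\leq t^-$, then both are finite and $t=t^-$ works. So suppose $t^-<t^+$, and choose reals with $t^-\leq t_1<t_2\leq t^+$.

Assign to each $z(\sigma,\tau)$ the corresponding submatrix of $A$. Let $x(S)$ and $y(T)$ attain $\rmax_Q(S)$ and $\cmin_Q(T)$, choosing arbitrarily when these are infinite. If a column constraint for $S$ and $j$ is sampled, then $(S_a,j)\in Q$ for all $a$, so its left side is at most $\rmax_Q(S)$. Hence $S$ is refuted only if $\rmax_Q(S)>t^-$, which holds for fewer than $\varepsilon|\cS|$ tuples. Likewise, fewer than $\varepsilon|\cT|$ column tuples are refuted. The refuted set thus has $p(R)\leq\gamma$. By Theorem~\ref{thm:subsample}, some assignment violates weight at most $\delta$, contradicting Lemma~\ref{lem:dense}.
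\end{proof}

For given $\cS$, $\cT$ and $Q$, the property in Theorem~\ref{thm:queries} is a first-order sentence over the reals. A smallest suitable $Q$ can therefore be found deterministically by exhaustive search, without any queries.

\section{The algorithm}\label{sec:algorithm}

In what follows, a \emph{round} on $(\cS,\cT)$ means querying the set $Q$ of Theorem~\ref{thm:queries}.

\subsection{A threshold test}

\begin{lemma}\label{lem:test}
Given any matrix $A$ and a real number $s$, in $O(\log n)$ rounds we can return a true statement among the following two:
\begin{enumerate}[(i)]
\item $\rmax(S)>s$ for every row tuple $S$;
\item $\cmin(T)\leq s$ for every column tuple $T$.
\end{enumerate}
If $A$ has a mixed saddlepoint of order $k$, then (i) implies $v>s$ and (ii) implies $v\leq s$.
\end{lemma}

\begin{proof}
Start with $\cS=\cT=[n]^k$. In each round, delete every $S$ with $\rmax_Q(S)>s$ and every $T$ with $\cmin_Q(T)\leq s$. Let $t$ be as in Theorem~\ref{thm:queries}. If $t>s$, then $\cS$ loses at least an $\varepsilon$-fraction of its members. Otherwise $\cT$ does. After $O(\log n)$ rounds one family is empty. Return (i) if $\cS$ is empty and (ii) otherwise. The last claim follows by considering $S^\circ$ and $T^\circ$.
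\end{proof}

\subsection{Finding the value}

\begin{theorem}\label{thm:value}
If $A$ has a mixed saddlepoint of order $k$, strict or not, then its value can be computed deterministically with $O(n^{2-1/k}\log^4n)$ queries.
\end{theorem}

\begin{proof}
We maintain families with $S^\circ\in\cS$ and $T^\circ\in\cT$, initially $\cS=\cT=[n]^k$. Perform a round, and compute from the answers a number $t$ as in Theorem~\ref{thm:queries}. Run the threshold test on $(A,t)$ and on $(-A^\tp,-t)$ to compare $t$ with $v$. If $v=t$, stop.

If $v<t$, delete every $S$ with $\rmax_Q(S)\geq t$. This keeps $S^\circ$, since $\rmax_Q(S^\circ)\leq v$. If $v>t$, delete every $T$ with $\cmin_Q(T)\leq t$, which keeps $T^\circ$. Then repeat. Each iteration that does not stop removes at least an $\varepsilon$-fraction of one family, and neither family becomes empty. So there are $O(\log n)$ iterations and $O(\log^2n)$ rounds in total.
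\end{proof}

On a matrix with no saddlepoint of order $k$, the same procedure still returns some number or empties a family within $O(\log^2n)$ rounds.

\subsection{Finding the supports}

\begin{lemma}\label{lem:group}
Suppose that $A$ has a strict saddlepoint $(x,y)$ of order $k$, and that $v$ is known. Given a set $C$ of columns, we can decide in $O(\log n)$ rounds whether $C$ meets the support of $y$.
\end{lemma}

\begin{proof}
Let $A^\eta$ be obtained by adding $\eta>0$ to all entries in the columns of $C$, and consider the threshold test on $(A^\eta,v)$. If $C$ meets the support of $y$, then $(A^\eta y)_i>v$ for all $i$. So (ii) is false and the test returns (i). Otherwise, strictness gives $(x^\tp A^\eta)_j\leq v$ for all $j$ when $\eta$ is small enough. Then (i) is false and the test returns (ii).

We need not know how small $\eta$ must be. The test only compares the numbers $\rmax_Q(S)$ and $\cmin_Q(T)$ with $v$. For $A^\eta$, these numbers are nondecreasing functions of $\eta$ that are determined by the queried entries of $A$. Each comparison therefore has a fixed outcome for all sufficiently small $\eta>0$, and we use that outcome. As there are finitely many comparisons, the resulting run coincides with the run on $A^\eta$ for all sufficiently small $\eta>0$.
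\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $A$ has a strict saddlepoint $(x,y)$ of order $k$. Compute $v$ by Theorem~\ref{thm:value}. Halve the set of columns recursively, and use Lemma~\ref{lem:group} to keep only the pieces that meet the support of $y$. At most $k$ pieces survive on each level, so $O(\log n)$ tests identify this support. Find the support of $x$ in the same way, using $-A^\tp$.

Now query these rows and columns in full. Whether a pair with these supports is a strict mixed saddlepoint depends only on the entries just read. So we can find such a pair and return it.

On an arbitrary matrix we run the same procedure. We report that no strict saddlepoint of order $k$ exists if a family becomes empty while searching for the value, if more than $k$ pieces survive on some level, or if the last step finds no valid pair. A returned pair has been verified, so the answer is always correct. We use $O(\log^2n)$ rounds of $O(n^{2-1/k}\log^2n)$ queries each, and at most $2kn$ further queries.
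\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d=\lfloor n^{1-1/k}/4\rfloor$. Suppose that an algorithm makes at most $N<n^{2-1/k}/16$ queries on every promised input, so that $N<n(d+1)/4$. We run it for at most $N$ queries against the following adversary. In each row, the first $d$ queried entries are $0$, and all later ones are $3$.

\paragraph{The columns.}
At most $d\leq n/4$ columns receive more than $n/4$ queries. Let $n'\geq3n/4$ be the number of remaining columns. Among their $k$-subsets, at most
\[
n\binom dk\leq n\Bigl(\frac d{n'}\Bigr)^k\binom{n'}k\leq3^{-k}\binom{n'}k
\]
have been answered entirely with $0$s in some row. So there is a set $T$ of $k$ columns, each queried at most $n/4$ times, such that every row has an entry in $T$ that is unqueried or equal to $3$.

\paragraph{The rows.}
Call a row \emph{light} if it received at most $d$ queries. All answers in a light row are $0$, and fewer than $n/4$ rows are not light. Each column of $T$ therefore has unqueried entries in more than $n/2\geq2k$ light rows. Choosing greedily, we obtain two disjoint sets $S_1,S_2$ of $k$ light rows, each matched to $T$ through unqueried positions.

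\paragraph{The completions.}
For $h\in\{1,2\}$, complete the matrix as follows. Put $h$ in the $k$ positions matching $S_h$ to $T$, and $0$ in all other positions of the rows $S_h$. Put $3$ in all remaining unqueried positions. Let $x$ be uniform on $S_h$ and $y$ uniform on $T$. Then $(x^\tp A)_j$ equals $h/k$ for $j\in T$ and $0$ otherwise. Also, $(Ay)_i$ equals $h/k$ for $i\in S_h$ and is at least $3/k$ otherwise.

Thus $(x,y)$ is a strict saddlepoint with value $h/k$. By Lemma~\ref{lem:supports}, every equilibrium is supported on $S_h\times T$. This block is $h$ times a permutation matrix, so the equilibrium is unique. Both completions satisfy the promise and agree with all answers, so the algorithm has stopped with the same output on both. But their values and their equilibria differ.
\end{proof}

\section{Concluding remarks}

For every fixed $k$, the deterministic query complexity of finding a strict saddlepoint of order $k$ is $n^{2-1/k}$ up to a polylogarithmic factor. The agreement between deterministic and randomized complexity at order $1$ is thus an exception. At order $2$ the two are already $n^{3/2}$ and $n$, up to logarithms. At order $\lceil\log_2n\rceil$, deterministic algorithms need $\Omega(n^2)$ queries by Theorem~\ref{thm:lower}, while the randomized bound of \cite{Maiti} is still near-linear.

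Our query sets come from the probabilistic method and are located by exhaustive search. We leave open whether they can be constructed in polynomial time for fixed $k$, and whether the logarithmic factors in Theorem~\ref{thm:main} can be removed for $k\geq2$.

\begin{thebibliography}{99}\small

\bibitem{AVKK} N.~Alon, W.~Fernandez de la Vega, R.~Kannan, and M.~Karpinski. Random sampling and approximation of MAX-CSPs. \emph{J. Comput. Syst. Sci.}, 67(2):212--243, 2003.

\bibitem{Auger} D.~Auger, J.~Liu, S.~Ruette, D.~L. Saint-Pierre, and O.~Teytaud. Sparse binary zero-sum games. In \emph{Proc. ACML}, 2014.

\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28(3):669--709, 2015.

\bibitem{BHHS} B.~Barak, M.~Hardt, T.~Holenstein, and D.~Steurer. Subsampling mathematical relaxations and average-case complexity. In \emph{Proc. SODA}, 2011.

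\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{Bienstock} D.~Bienstock, F.~Chung, M.~L. Fredman, A.~A. Sch\"affer, P.~W. Shor, and S.~Suri. A note on finding a strict saddlepoint. \emph{Amer. Math. Monthly}, 98(5):418--419, 1991.

\bibitem{BKS} H.~F. Bohnenblust, S.~Karlin, and L.~S. Shapley. Solutions of discrete, two-person games. In \emph{Contributions to the Theory of Games I}, pages 51--72. Princeton University Press, 1950.

\bibitem{ByrneVaserstein} C.~C. Byrne and L.~N. Vaserstein. An improved algorithm for finding saddlepoints of two-person zero-sum games. \emph{Int. J. Game Theory}, 20(2):149--159, 1991.

\bibitem{Dallant} J.~Dallant. An optimal deterministic algorithm for finding a strict saddlepoint. arXiv:2607.22312, 2026.

\bibitem{DallantDet} J.~Dallant, F.~Haagensen, R.~Jacob, L.~Kozma, and S.~Wild. Finding the saddlepoint faster than sorting. In \emph{Proc. SOSA}, 2024. arXiv:2310.16801.

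\bibitem{DallantRand} J.~Dallant, F.~Haagensen, R.~Jacob, L.~Kozma, and S.~Wild. An optimal randomized algorithm for finding the saddlepoint. In \emph{Proc. ESA}, 2024. arXiv:2401.06512.

\bibitem{Nemirovski} L.~D\"umbgen, S.~A. van de Geer, M.~C. Veraar, and J.~A. Wellner. Nemirovski's inequalities revisited. \emph{Amer. Math. Monthly}, 117(2):138--160, 2010.

\bibitem{FS} J.~Fearnley and R.~Savani. Finding approximate Nash equilibria of bimatrix games via payoff queries. \emph{ACM Trans. Econ. Comput.}, 4(4):25:1--25:19, 2016.

\bibitem{GGR} O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 45(4):653--750, 1998.

\bibitem{GK} M.~D. Grigoriadis and L.~G. Khachiyan. A sublinear-time randomized approximation algorithm for matrix games. \emph{Oper. Res. Lett.}, 18(2):53--58, 1995.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.

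\bibitem{LTT} D.~C. Llewellyn, C.~Tovey, and M.~Trick. Finding saddlepoints of two-person, zero sum games. \emph{Amer. Math. Monthly}, 95(10):912--918, 1988.

\bibitem{Maiti} A.~Maiti, R.~Boczar, K.~Jamieson, and L.~J. Ratliff. Query-efficient algorithm to find all Nash equilibria in a two-player zero-sum matrix game. arXiv:2310.16236.

\bibitem{Matousek} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201(3):925--992, 2015.

\bibitem{Warren} H.~E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133:167--178, 1968.

\end{thebibliography}

\end{document}
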